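\documentclass[reqno,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Huber's theorem and the Chern-Gauss-Bonnet formula for conformally flat manifolds of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\triangle}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Fix}{Fix}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
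\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove Huber's finiteness theorem for complete conformally flat four-manifolds of non-negative scalar curvature: if the negative part of the $Q$-curvature is integrable, then the manifold is a compact piece with finitely many punctures and cusps attached, and its holonomy group is geometrically finite. Nothing is assumed about the fundamental group, the ends, the volume growth or the Sobolev constant. This gives a Chern-Gauss-Bonnet formula, with isolated singularities allowed, without any topological hypothesis. The finiteness statement fails for the $Q$-curvature in all higher even dimensions. We show that it holds in every dimension $n\geq 3$ if the negative part of the Schouten tensor lies in $L^{n/2}$ and, when $n\geq 5$, the fundamental group has bounded torsion.
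\end{abstract}

\section{Introduction}
Let $(M^2,g)$ be a complete surface on which the negative part of the Gauss curvature is integrable. A theorem of Huber \cite{H57} says that $M$ is conformal to a closed surface with finitely many points removed. The Gauss-Bonnet formula then takes the form
\begin{equation*}
\chi(M)-\frac{1}{2\pi}\int_M K_g\,dV_g=\sum_i\nu_i,
\end{equation*}
where $\nu_i\geq0$ is an asymptotic isoperimetric ratio of the $i$-th end, see \cite{CV35,H57,F65}. The strength of this result is that the topology and the conformal structure of the ends belong to the conclusion. One does not even have to know beforehand that $\chi(M)$ is defined.\\

In even dimensions $n\geq4$, the role of $K_g$ is played by the $Q$-curvature. All manifolds in this article are connected, and conformally flat means locally conformally flat. For $g=e^{2w}\abs{dx}^2$ we use the normalisation
\begin{equation}\label{eq.Qn}
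2Q_g\,e^{nw}=(-\Lap)^{n/2}w,\qquad \gamma_n=2^{n-2}(\tfrac{n-2}{2})!\,\pi^{n/2},
\end{equation}
so that $\int Q_g\,dV_g=\gamma_n\chi(M)$ on closed conformally flat manifolds. Formulas with isoperimetric corrections were obtained by Chang-Qing-Yang \cite{CQY1,CQY2} and Ndiaye-Xiao \cite{NX10}, see also Fang \cite{F05}. Buzano and Nguyen \cite{BN1,BN2} extended them to metrics with isolated singular points. Their curvature hypotheses are finite total $Q$-curvature and non-negative scalar curvature near the ends and singularities. They also assume from the outset that there are finitely many ends, each conformal to a punctured ball.\\

It is natural to ask whether such structure is forced by the curvature, as it is on surfaces. Chang, Qing and Yang \cite{CQY2} studied this for complete conformally flat four-manifolds with $Q_g\in L^1$, scalar curvature $\R_g$ between two positive constants, $\abs{\nabla\R_g}$ bounded and Ricci curvature bounded below. They proved finiteness for simply connected manifolds. For other manifolds, they had to \emph{assume} that the fundamental group acts as a geometrically finite Kleinian group; see also \cite[Theorem 3.2]{CY02}. We show that geometric finiteness is automatic, and that of the pointwise conditions only $\R_g\geq0$ is needed. Two kinds of ends can occur.

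\begin{defn}\label{defn.type}
A conformally flat $n$-manifold has \emph{finite conformal type} if it is the union of a compact set and finitely many disjoint closed subsets, each conformal to one of the following models.
\begin{itemize}
\item[i)] A \emph{puncture} $\{x\in\RR^n: 0<\abs{x}\leq1\}/G$, where $G\subset O(n)$ is finite.
\item[ii)] A \emph{cusp} $\{x\in\RR^n:\dist(x,A)\geq1\}/G$, where $A$ is an affine subspace with $1\leq\dim A<n$, and $G$ is a discrete group of Euclidean isometries which preserves $A$ and acts cocompactly on it.
\end{itemize}
In both cases $G$ acts freely on the indicated set.
\end{defn}

Such a manifold is the interior of a compact manifold with boundary, and it carries a complete conformal metric which is flat outside a compact set. Cusps occur, for instance, in the product of $\Sph^2$ with a non-compact hyperbolic surface of finite area. Writing $Q_g^-=\max\{-Q_g,0\}$, our first theorem is the following.

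\begin{thm}\label{thm.four}
Let $(M^4,g)$ be complete and conformally flat, with $\R_g\geq0$ and $\int_M Q_g^-\,dV_g<\infty$. Then $M$ has finite conformal type and its holonomy group is geometrically finite.
\end{thm}

The main part of the proof works in all dimensions, even or odd. Let
\begin{equation*}
P_g=\frac{1}{n-2}\Big(\Rc_g-\frac{\R_g}{2(n-1)}\,g\Big)
\end{equation*}
be the Schouten tensor, and let $P_g^-\geq0$ be the negative part of its smallest eigenvalue with respect to $g$.

\begin{thm}\label{thm.all}
Let $(M^n,g)$, $n\geq3$, be complete and conformally flat, with $\R_g\geq0$ and
\begin{equation*}
\int_M (P_g^-)^{n/2}\,dV_g<\infty.
\end{equation*}
If $n\geq5$, assume also that the torsion elements of $\pi_1(M)$ have bounded order. Then $M$ has finite conformal type and its holonomy group is geometrically finite.
\end{thm}

The integral condition holds in particular if $\Rc_g\in L^{n/2}$. Next, we extend the formula of \cite[Theorem 1.5]{BN2} from punctured spheres to all the manifolds produced by these two theorems. We write $\sigma_n=\abs{\Sph^{n-1}}$.

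\begin{thm}\label{thm.CGB}
Let $n\geq4$ be even and let $M^n$ have finite conformal type, with $k$ punctures whose groups are $G_1,\ldots,G_k$. Let $g$ be a conformal metric on $M'=M\setminus\{q_1,\ldots,q_\ell\}$ which is complete at the ends of $M$ and has finite volume near each $q_j$. Assume that $\R_g\geq0$ outside a compact subset of $M'$ and that $Q_g^-$ is integrable. Then $Q_g$ is integrable and
\begin{equation}\label{eq.CGB}
\chi(M)-\frac{1}{\gamma_n}\int_M Q_g\,dV_g=\sum_{i=1}^k\nu_i-\sum_{j=1}^\ell\mu_j,
\end{equation}
where
\begin{equation*}
\nu_i:=\frac{1}{\abs{G_i}}\lim_{r\to0}\frac{\vol_g(\partial B_r)^{n/(n-1)}}{n\,\sigma_n^{1/(n-1)}\,\vol_g(B_1\setminus B_r)},\qquad
\mu_j:=\lim_{r\to0}\frac{\vol_g(\partial B_r)^{n/(n-1)}}{n\,\sigma_n^{1/(n-1)}\,\vol_g(B_r)}-1.
\end{equation*}
The first limit is computed in the punctured ball covering the $i$-th puncture, and the second in a conformal chart centred at $q_j$. The cusps do not contribute.
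\end{thm}

In dimension four, no hypothesis on the topology remains.

\begin{cor}\label{cor.four}
Let $M$ be any conformally flat four-manifold. Let $g$ be a conformal metric on $M\setminus\{q_1,\ldots,q_\ell\}$ which is complete at the ends of $M$ and has finite volume near each $q_j$. If $\R_g\geq0$ and $Q_g^-$ is integrable, then $M$ has finite conformal type and \eqref{eq.CGB} holds. In particular, if $\ell=0$, then
\begin{equation*}
\int_M Q_g\,dV_g\leq4\pi^2\chi(M).
\end{equation*}
\end{cor}

\begin{rem}\label{rem.sharp}
In Section \ref{sect.examples} we give complete manifolds of infinite topological type which show the following.
\begin{itemize}
\item[i)] Theorem \ref{thm.four} is false in every even dimension $n\geq6$. In dimension four it is false without the assumption $\R_g\geq0$.
\item[ii)] Conformal flatness in Theorem \ref{thm.four} cannot be weakened to square integrability of the Weyl tensor.
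\item[iii)] The torsion assumption in Theorem \ref{thm.all} cannot be dropped in any odd dimension $n\geq5$. For $n=3$, the assumption $\R_g\geq0$ cannot be dropped.
\end{itemize}
We do not know whether it suffices, in Theorem \ref{thm.four}, to assume conformal flatness and $\R_g\geq0$ outside a compact set.
\end{rem}

We now compare these statements with earlier work. Ma and Qing \cite[Theorem 1.5]{MQ2} proved that a domain in a closed four-manifold has finite complement if it carries a complete conformal metric with $\R_g\geq0$ and $Q_g^-\in L^1$. This contains the simply connected case of Theorem \ref{thm.four} and is the closest previous result. Huber-type theorems under integral conditions on the Ricci curvature are due to Carron-Herzlich \cite{CH02}, Ma-Qing \cite{MQ1} and Chen-Li \cite{ChL}. In all of these, the manifold is given as a domain in a closed manifold or is conformally immersed in the sphere, so that cusps do not arise. Structure theorems for abstract manifolds, such as those of Tian-Viaclovsky \cite{TV05}, exclude collapsed ends by a Sobolev inequality or a lower volume bound. Criteria for geometric finiteness in terms of a finite cusp decomposition, or of a metric of finite geometry, are given in \cite{CQY3}. Recently, Li \cite{Li26} proved that a complete open four-manifold with $\R_g\geq0$ and $Q_g\geq0$ is Ricci-flat or has finite fundamental group. That result does not need conformal flatness, but it needs the pointwise sign of $Q_g$. In our setting, the fundamental group may a priori be infinitely generated, and the manifold may collapse so much that infinitely many topological features carry only a finite amount of curvature. Part iii) of Remark \ref{rem.sharp} shows that this can really happen.\\

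The article is structured as follows. In Section \ref{sect.est}, we write $M$ as a quotient of a domain in $\Sph^n$ and encode the metric in a Lipschitz function $h$ on hyperbolic space $\HH^{n+1}$. In Section \ref{sect.neck}, a contact set argument of Alexandrov-Bakelman-Pucci type shows that each approximate minimum of $h$ along a geodesic costs a definite amount of negative Schouten curvature on the universal cover. Section \ref{sect.finite} deals with collapsing. The key point is that collapsing persists along geodesics on which $h$ increases. Together with a theorem of Bonahon and Kapovich-Liu, this proves Theorem \ref{thm.all}. In Section \ref{sect.CGB} we prove Theorem \ref{thm.CGB}. In Section \ref{sect.four}, we turn the assumption $Q_g^-\in L^1$ into an $L^2$ curvature bound for an auxiliary, possibly incomplete, conformal metric, and deduce Theorem \ref{thm.four} and Corollary \ref{cor.four}. Section \ref{sect.examples} contains the counterexamples.

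\section{Some Potential Estimates}\label{sect.est}

Set $s=\frac{n-2}{2}$. The Schouten tensor transforms by
\begin{equation}\label{eq.Schouten}
P_{e^{2f}g}=P_g-\nabla^2f+df\otimes df-\tfrac12\abs{\nabla f}^2g.
\end{equation}
A metric $e^{2u}\abs{dx}^2$ has non-negative scalar curvature exactly when $e^{su}$ is superharmonic. We use two classical facts. First, a positive superharmonic function extends superharmonically across a closed set of zero Newtonian capacity. Second, if $e^{su}$ is superharmonic on a flat manifold or orbifold, then $u\in W^{1,2}_{\mathrm{loc}}$ and
\begin{equation}\label{eq.Cacc}
s^2\int\eta^2\abs{\nabla u}^2\,dx\leq4\int\abs{\nabla\eta}^2\,dx
\end{equation}
for all test functions $\eta$. This follows by testing $-\Lap W\geq0$ with $\eta^2/W$, where $W=\min\{e^{su},T\}$, and letting $T\to\infty$.\\

Our starting point is the Liouville theorem of Schoen-Yau \cite{SY88}, whose proof in full generality was completed by Lesourd-Unger-Yau \cite{LUY} and Chodosh-Li \cite[Corollary 4]{CL24}. For the dimension bound, see also \cite[Theorem 1.3]{MQ2}.

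\begin{thm}[\cite{SY88,LUY,CL24}]\label{thm.SY}
Let $(M^n,g)$, $n\geq3$, be complete and conformally flat with $\R_g\geq0$. Then the developing map identifies the universal cover of $M$ with a domain $\Omega\subset\Sph^n$. The set $Z=\Sph^n\setminus\Omega$ has zero Newtonian capacity and Hausdorff dimension at most $\frac{n-2}{2}$.
\end{thm}

Until the end of Section \ref{sect.finite}, $(M,g)$ is as in this theorem. Thus $M=\Omega/\Gamma$, where the holonomy group $\Gamma\cong\pi_1(M)$ is a discrete group of M\"obius transformations acting freely on $\Omega$. Its limit set $\Lambda$ lies in $Z$. The group also acts by isometries on $(\HH^{n+1},d)$, where we fix a base point $o$. All geodesics have unit speed.\\

For $z\in\HH^{n+1}$, let $g_z$ be the round metric of $\Sph^n$ in the ball model centred at $z$. If $z'$ lies at distance $t$ from $z$ in the direction of $\xi\in\Sph^n$, then in this model
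\begin{equation}\label{eq.visual}
g_{z'}=Y^{-2}g_z,\qquad Y(x)=\cosh t-\langle x,\xi\rangle\sinh t.
\end{equation}
Given a geodesic $\sigma$, choose a half-space model with $\sigma(t)=(0,e^t)$ and write $x=e^\tau\theta\in\RR^n\setminus\{0\}$ with $\theta\in\Sph^{n-1}$. In these \emph{cylindrical coordinates},
\begin{equation}\label{eq.cyl}
g_{\sigma(t)}=\cosh^{-2}(\tau-t)\,g_c,\qquad g_c=d\tau^2+g_{\Sph^{n-1}}.
\end{equation}

\begin{defn}
A metric $\hat g$ on $\Omega$ is \emph{admissible} if it is smooth, conformal to the round metric, $\Gamma$-invariant and has non-negative scalar curvature. It need not be complete. Writing $\hat g=e^{2u_z}g_z$, we define its \emph{height function} by
\begin{equation*}
h(z):=\inf_\Omega u_z,\qquad z\in\HH^{n+1}.
\end{equation*}
\end{defn}

\begin{lemma}\label{lemma.height}
Let $\hat g$ be admissible, let $\sigma$ be a geodesic, and write $\hat g=e^{2U}g_c$ in the cylindrical coordinates of $\sigma$.
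\begin{itemize}
\item[i)] The function $h$ is finite, $\Gamma$-invariant and $1$-Lipschitz.
\item[ii)] For all $t$, we have $U(t,\cdot)\geq h(\sigma(t))$ and
\begin{equation*}
\int_{\{\abs{\tau-t}\leq1\}}e^U\,dV_{g_c}\leq C(n)\,e^{h(\sigma(t))}.
\end{equation*}
\item[iii)] Suppose that $\hat g$ is complete. If $\sigma(+\infty)\in Z$, then $\int_0^\infty e^{h(\sigma(t))}dt=\infty$. Moreover, $u_z(x)\to\infty$ as $x\to Z$.
\end{itemize}
\end{lemma}

The last assertion is well known, compare \cite{CHY04}.

\begin{proof}
The function $W=e^{su_z}$ extends across $Z$ to a positive supersolution of the conformal Laplacian of $g_z$. Hence $W(x)=\int\abs{x-y}^{2-n}d\mu(y)$ for a non-zero finite measure $\mu\geq0$ on the unit sphere. It follows that $\inf W\geq2^{2-n}\mu(\Sph^n)$ and $\lVert W\rVert_{L^p}\leq C\mu(\Sph^n)$ for $1\leq p<\frac{n}{n-2}$. Taking $p=\max\{1,1/s\}$, we see that $h(z)$ is finite and
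\begin{equation*}
\int_{\Sph^n}e^{u_z}\,dV_{g_z}\leq C(n)\,e^{h(z)}.
\end{equation*}
Invariance is clear, and the Lipschitz bound follows from $e^{-t}\leq Y\leq e^t$ in \eqref{eq.visual}. By \eqref{eq.cyl} we have $U=u_{\sigma(t)}-\log\cosh(\tau-t)$, which gives ii).\\

Suppose that $\sigma(+\infty)\in Z$ and that the integral in iii) is finite. By ii) and Fubini's theorem, there is a point $(\tau_0,\theta)\in\Omega$ such that the part of the ray $[\tau_0,\infty)\times\{\theta\}$ lying in $\Omega$ has finite length. Following this ray until it first reaches $Z$ contradicts completeness. Finally, suppose that $x_i\to\xi\in Z$ and $u_z(x_i)\leq C$. Let $\sigma$ run from $\sigma(0)=z$ to $\xi$. Since $Y(\xi)=e^{-t}$, we get $h(\sigma(t))\leq\liminf_i u_{\sigma(t)}(x_i)\leq C-t$, which contradicts what we have just proved.
\end{proof}

\section{Neck Points}\label{sect.neck}

Let $\hat g$ be admissible, with height function $h$. By Lemma \ref{lemma.height} ii), there is $C_0=C_0(n)>0$ such that, for every geodesic $\sigma$, some point $x_0\in\Omega$ satisfies
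\begin{equation}\label{eq.x0}
\abs{\tau(x_0)}\leq1,\qquad U(x_0)\leq h(\sigma(0))+C_0.
\end{equation}
We fix $L:=40(C_0+5)$.

\begin{defn}\label{defn.neck}
A point $z\in\HH^{n+1}$ is a \emph{neck point} if there is a geodesic $\sigma$ with $\sigma(0)=z$ and
\begin{equation*}
\min\{h(\sigma(-L)),\,h(\sigma(L))\}\geq h(z)-1.
\end{equation*}
The set $\cN$ of neck points is closed and $\Gamma$-invariant.
\end{defn}

With $C_1=4n\cosh^2L$, let
\begin{equation*}
A_z:=\big\{x\in\Omega\,:\,\abs{\nabla u_z}_{g_z}\leq C_1,\quad C_1^{-1}\leq e^{2u_z}P^-_{\hat g}\leq C_1\big\}.
\end{equation*}
Note that $A_{\gamma z}=\gamma A_z$ for $\gamma\in\Gamma$.

\begin{prop}\label{prop.neck}
There are $c,C_2>0$, depending only on $n$, with the following properties.
\begin{itemize}
\item[i)] If $z\in\cN$, then $\int_{A_z}(P_{\hat g}^-)^{n/2}\,dV_{\hat g}\geq c$.
\item[ii)] If $A_z\cap A_{z'}\neq\emptyset$, then $d(z,z')\leq C_2$.
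\end{itemize}
\end{prop}

\begin{proof}
i) We use the cylindrical coordinates of the geodesic in Definition \ref{defn.neck} and set $X=\{\abs{\tau}\leq L\}$. To keep contact points away from $Z$, we perturb $\hat g$ with the complete metric $g=e^{2U_*}g_c$. For $\eps\geq0$, define $U_\eps$ by
\begin{equation*}
e^{sU_\eps}=e^{sU}+\eps\,e^{sU_*}.
\end{equation*}
The metric $e^{2U_\eps}g_c$ has non-negative scalar curvature, because the conformal Laplacian is linear. Let $P_\eps$ be its Schouten tensor. Below, norms and eigenvalues refer to $g_c$. Let $K_\eps$ be the set of points of $X\cap\Omega$ at which
\begin{equation}\label{eq.contact}
\abs{\nabla U_\eps}\leq1,\qquad -n\,g_c\leq P_\eps\leq g_c,\qquad\lambda_{\min}(P_\eps)\leq-\tfrac14.
\end{equation}
Choose $\delta=\delta(n)>0$ such that, for $p\in\RR^n$ with $\abs{p}\leq\delta$, the function $\langle p,x\rangle$ and its first two covariant derivatives have norm at most $\frac1{20}$ on $X$. Then
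\begin{equation*}
\varphi_p:=-\frac{\tau^2}{40L}+\langle p,x\rangle
\end{equation*}
satisfies $\abs{\nabla\varphi_p}\leq\frac1{10}$ and $\abs{\nabla^2\varphi_p}\leq\frac1{10}$ on $X$. For small $\eps>0$, \eqref{eq.x0} gives
\begin{equation*}
(U_\eps-\varphi_p)(x_0)\leq h(z)+C_0+2.
\end{equation*}
On $\partial X\cap\Omega$, the neck condition and Lemma \ref{lemma.height} ii) give
\begin{equation*}
U_\eps-\varphi_p\geq h(z)-2+\tfrac{L}{40}=h(z)+C_0+3.
\end{equation*}
Moreover, $U_\eps\to\infty$ at $X\cap Z$ by Lemma \ref{lemma.height} iii). Therefore $U_\eps-\varphi_p$ attains its minimum at an interior point of $X\cap\Omega$. There $\nabla U_\eps=\nabla\varphi_p$ and $\nabla^2U_\eps\geq\nabla^2\varphi_p$, so \eqref{eq.Schouten} yields
\begin{equation*}
P_\eps\leq P_{g_c}+\tfrac14g_c=-\tfrac14\,d\tau^2+\tfrac34\,g_{\Sph^{n-1}}.
\end{equation*}
Since the trace of $P_\eps$ is non-negative, this point belongs to $K_\eps$.\\

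We have shown that the image of $K_\eps$ under the Euclidean gradient of $U_\eps+\frac{\tau^2}{40L}$ contains the ball $\{\abs p\leq\delta\}$. By \eqref{eq.contact} and \eqref{eq.Schouten}, the differential of this gradient map is bounded by $C(n)$ on $K_\eps$. The area formula gives $\vol_{g_c}(K_\eps)\geq c(n)>0$. As $U_\eps\to U$ in $C^2_{\mathrm{loc}}(X\cap\Omega)$, a point lying in $K_{1/i}$ for infinitely many $i$ lies in $K_0$. Since $X$ has finite volume, it follows that $\vol_{g_c}(K_0)\geq c(n)$. Finally, $u_z=U+\log\cosh\tau$ shows that $K_0\subset A_z$, and on $K_0$ we have $(P^-_{\hat g})^{n/2}dV_{\hat g}\geq2^{-n}dV_{g_c}$.\\

ii) With $Y$ as in \eqref{eq.visual}, we have $u_{z'}=u_z+\log Y$. At a point of $A_z\cap A_{z'}$, the curvature conditions give $C_1^{-1}\leq Y\leq C_1$. The gradient conditions then bound $\abs{\nabla Y}_{g_z}$. The claim follows from the identity
\begin{equation*}
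2Y\cosh d(z,z')=1+Y^2+\abs{\nabla Y}^2_{g_z}.\qedhere
\end{equation*}
\end{proof}

When we pass to $M$, the curvature found in Proposition \ref{prop.neck} is divided by a multiplicity. Recall the Margulis lemma for hyperbolic space \cite[Section 4.1]{Th97}: there are $\eps_0\in(0,1]$ and $k_0\in\mathbb{N}$, depending only on $n$, such that for each $z$ the group $\Gamma(z)$ generated by $\{\gamma\in\Gamma: d(z,\gamma z)<\eps_0\}$ has an abelian subgroup of index at most $k_0$. We measure collapsing by
\begin{equation*}
N(z):=\#\{\gamma\in\Gamma: d(z,\gamma z)<\eps_0\}.
\end{equation*}
Cover the closed ball of radius $r$ about $z$ by $C(n,r)$ sets of diameter less than $\eps_0$. Each of them contains $\gamma z$ for at most $N(z)$ elements $\gamma$. This gives the first of the inequalities
\begin{equation}\label{eq.packing}
\#\{\gamma: d(z,\gamma z)\leq r\}\leq C(n,r)N(z),\qquad N(z')\leq C(n,r)N(z)\quad\text{if }d(z,z')\leq r,
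\end{equation}
and the second follows from the first with $2r+1$ in place of $r$.

\begin{cor}\label{cor.thin}
Suppose that $\int_M(P_{\hat g}^-)^{n/2}dV_{\hat g}<\infty$. If $d(z_i,\cN)\leq4$ and $d(z_i,\Gamma o)\to\infty$, then $N(z_i)\to\infty$.
\end{cor}

\begin{proof}
By \eqref{eq.packing} we may assume that $z_i\in\cN$. If the claim fails, we can pass to a subsequence such that $N(z_i)$ is bounded and the orbits $\Gamma z_i$ have mutual distances greater than $C_2$. By Proposition \ref{prop.neck} ii), the projections of the sets $A_{z_i}$ to $M$ are then disjoint. If $x$ and $\gamma x$ both lie in $A_{z_i}$, then $d(z_i,\gamma z_i)\leq C_2$, so the multiplicities of these projections are uniformly bounded. By Proposition \ref{prop.neck} i), each projection carries a definite amount of the integral. This is a contradiction.
\end{proof}

\section{Finiteness Theorem}\label{sect.finite}

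We keep an admissible metric $\hat g$ and study $h$ away from the neck points. We first record a consequence of Definition \ref{defn.neck}: for a geodesic segment $[z,z']$,
\begin{equation}\label{eq.valley}
\min_{[z,z']}h<\min\{h(z),h(z')\}-L\qquad\Longrightarrow\qquad[z,z']\cap\cN\neq\emptyset.
\end{equation}
Indeed, as $h$ is $1$-Lipschitz, a minimum point has distance greater than $L$ from both ends, and so it is a neck point.

\begin{defn}
A point is \emph{regular} if its distance from $\cN$ is at least $4$. A segment $[y,z]$ is \emph{ascending} if all of its points are regular and
\begin{equation*}
h(q)-h(p)\geq\frac{d(p,q)}{L}-3L\qquad\text{whenever }q\in[y,z]\text{ and }p\in[y,q].
\end{equation*}
\end{defn}

\begin{lemma}\label{lemma.descent}
Let $z$ be a regular point on a geodesic $\sigma$. One of the two rays of $\sigma$ issuing from $z$ has the following property: if $y$ lies on this ray and $[y,z]$ consists of regular points, then $[y,z]$ is ascending.
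\end{lemma}

\begin{proof}
Let $z=\sigma(0)$ and $h_i=h(\sigma(-iL))$. As $z\notin\cN$, we have $h_1<h_0-1$ after reversing $\sigma$ if necessary. If $h_i<h_{i-1}-1$ and $\sigma(-iL)\notin\cN$, then Definition \ref{defn.neck} forces $h_{i+1}<h_i-1$. Thus $h_i$ drops by more than $1$ at each step, for as long as the ray stays regular. Each $p\in[y,z]$ is within distance $L$ of a point $\sigma(-iL)\in[p,z]$, so the claim follows from the Lipschitz bound.
\end{proof}

The next lemma is the central step. It says that ascending segments cannot branch, and hence that collapsing persists along them.

\begin{lemma}\label{lemma.ascent}
There is $C_3=C_3(n)$ such that the following holds.
\begin{itemize}
\item[i)] If $[y,z]$ and $[y',z']$ are ascending segments of equal length and $d(y,y')\leq1$, then $d(z,z')\leq C_3$.
\item[ii)] If $[y,z]$ is ascending, then $N(y)\leq C_3N(z)$.
\end{itemize}
\end{lemma}

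\begin{proof}
i) Each side of a hyperbolic triangle lies within distance $1$ of the union of the other two. Hence every point of $[z,z']$ is within distance $3$ of $[y,z]\cup[y',z']$. In particular, $[z,z']$ contains no neck point. By connectedness, some point $q\in[z,z']$ is within distance $3$ of both a point $p\in[y,z]$ and a point $p'\in[y',z']$. The numbers $d(y,p)$ and $d(y',p')$ differ by at most $7$, and therefore so do $d(p,z)$ and $d(p',z')$. Since $d(z,z')\leq d(p,z)+d(p',z')+6$, both of the latter distances are at least $\frac12(d(z,z')-13)$. As the two segments are ascending,
\begin{equation*}
h(q)\leq\min\{h(z),h(z')\}-\frac{d(z,z')-13}{2L}+3L+3.
\end{equation*}
Now \eqref{eq.valley} gives $d(z,z')\leq13+2L(4L+3)$.\\

ii) If $d(y,\gamma y)<\eps_0$, then i) applies to $[y,z]$ and $[\gamma y,\gamma z]$ and bounds $d(z,\gamma z)$. The claim follows from \eqref{eq.packing}.
\end{proof}

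The torsion hypothesis enters only through the following lemma.

\begin{lemma}\label{lemma.Phi}
Assume that $n\leq4$ or that the torsion elements of $\Gamma$ have bounded order. Then there are a number $N_0$, an open $\Gamma$-invariant set $T\supset\{N>N_0\}$, and a locally constant $\Gamma$-equivariant map $\Phi$ which assigns to each $z\in T$ a set of one or two points of $\HH^{n+1}\cup\Sph^n$.
\end{lemma}

\begin{proof}
Let $\Fix(\gamma)$ denote the fixed point set of $\gamma$ in $\Sph^n$ if $n\geq4$, and in $\HH^4\cup\Sph^3$ if $n=3$. We claim that there is $m_0\geq1$ such that $\Fix(\gamma^{m_0})$ has one or two points whenever $\gamma\in\Gamma$ and $\gamma^{m_0}\neq1$. Elements of infinite order are parabolic or loxodromic and have this property. For $n\geq5$, we can thus take a common multiple of all finite orders. For $n\leq4$, we take $m_0=2$. A non-trivial square of finite order is conjugate to an element of $SO(n+1)$. Its fixed points on $\Sph^n$ lie in $Z$, so by Theorem \ref{thm.SY} it does not fix an $(n-2)$-sphere. Its fixed subspace in $\RR^{n+1}$ therefore has codimension four. This means two fixed points on $\Sph^4$ if $n=4$, and a single fixed point in $\HH^4\cup\Sph^3$ if $n=3$.\\

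Put $m=2m_0\,k_0!$ and let $T$ be the set of all $z$ for which $\Gamma(z)$ contains an element $\alpha$ with $\alpha^m\neq1$. Suppose that $\alpha$ and $\beta$ are two such elements. The powers $\alpha^{m/2}$ and $\beta^{m/2}$ lie in the abelian subgroup of $\Gamma(z)$, so $\beta^{m/2}$ permutes $\Fix(\alpha^m)$. This set has at most two points, and hence $\Fix(\alpha^m)\subset\Fix(\beta^m)$. By symmetry, equality holds. Therefore
\begin{equation*}
\Phi(z):=\Fix(\alpha^m)
\end{equation*}
is well defined and equivariant. Since $\Gamma(z)\subset\Gamma(z')$ for $z'$ close to $z$, the set $T$ is open and $\Phi$ is locally constant. If $z\notin T$, the abelian subgroup of $\Gamma(z)$ has exponent dividing $m$. It is then diagonalisable in $GL(n+2,\CC)$ and has at most $m^{n+2}$ elements. We can take $N_0=k_0m^{n+2}$.
\end{proof}

We need two results on Kleinian groups. The first was proved by Bonahon \cite{Bon86} for torsion-free groups acting on $\HH^3$.

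\begin{thm}[Kapovich-Liu \cite{KL19}, Theorem 1.5]\label{thm.KL}
If a discrete group $\Gamma$ of isometries of $\HH^{n+1}$ is not geometrically finite, then it contains loxodromic elements whose axes $\ell_i$ satisfy $d(\ell_i,\Gamma o)\to\infty$.
\end{thm}

\begin{thm}[Bowditch \cite{Bow93,Bow95}]\label{thm.Bow}
If $\Gamma$ is geometrically finite, then its finite subgroups have bounded order, and the orbifold $(\Sph^n\setminus\Lambda)/\Gamma$ is the union of a compact set and finitely many disjoint closed cusps. Here the cusps are as in Definition \ref{defn.type}, except that their groups need not act freely.
\end{thm}

\begin{prop}\label{prop.GF}
Assume that $n\leq4$ or that the torsion elements of $\Gamma$ have bounded order. If some admissible metric $\hat g$ satisfies $\int_M(P_{\hat g}^-)^{n/2}dV_{\hat g}<\infty$, then $\Gamma$ is geometrically finite.
\end{prop}

\begin{proof}
We first show that there is $R_0$ such that
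\begin{equation}\label{eq.farthin}
\text{every segment $I$ with endpoints in $\cN$ and $d(I,\Gamma o)\geq R_0$ lies in $T$.}
\end{equation}
By Corollary \ref{cor.thin}, we can choose $R_0$ such that $N(y)>\max\{1,C_3\}N_0$ for all $y\in I$ with $d(y,\cN)\leq4$. Let $z$ be any other point of $I$. Follow the ray given by Lemma \ref{lemma.descent} from $z$ to the first point $y$ with $d(y,\cN)=4$. This point lies in $I$, because both endpoints of $I$ are neck points. The segment $[y,z]$ is ascending, so $N(z)>N_0$ by Lemma \ref{lemma.ascent} ii). This proves \eqref{eq.farthin}.\\

Suppose that $\Gamma$ is not geometrically finite, and let $\beta_i$ be loxodromic elements with axes $\ell_i$ as in Theorem \ref{thm.KL}. The function $h$ is periodic on $\ell_i$, so it attains its minimum on $\ell_i$ at some point $z_i$, which is a neck point. For large $i$, \eqref{eq.farthin} applies to $[z_i,\beta_iz_i]$ and gives
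\begin{equation*}
\Phi(z_i)=\Phi(\beta_iz_i)=\beta_i\Phi(z_i).
\end{equation*}
Being finite and $\beta_i$-invariant, the non-empty set $\Phi(z_i)$ consists of endpoints of $\ell_i$.\\

As in Bonahon's argument, we now connect different axes by segments far from $\Gamma o$. After conjugating $\beta_i$, we may assume that $z_i$ lies in the convex set $\{z:d(z,o)=d(z,\Gamma o)\}$. After passing to a subsequence, $z_i$ converges to a point of $\Sph^n$. Then
\begin{equation*}
d([z_i,z_j],\Gamma o)=d([z_i,z_j],o)\to\infty\qquad\text{as }i,j\to\infty.
\end{equation*}
By \eqref{eq.farthin}, we have $\Phi(z_i)=\Phi(z_j)$ for all large $i,j$, so $\ell_i$ and $\ell_j$ share an endpoint. In a discrete group, two loxodromic axes with a common endpoint coincide. This contradicts $d(\ell_i,\Gamma o)\to\infty$.
\end{proof}

It remains to control the part of $Z$ outside the limit set.

\begin{lemma}\label{lemma.type}
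If $\Gamma$ is geometrically finite and $(Z\setminus\Lambda)/\Gamma$ is finite, then $M$ has finite conformal type.
\end{lemma}

\begin{proof}
The manifold $M$ is the orbifold of Theorem \ref{thm.Bow} with finitely many points removed. We shrink the cusps so that they avoid these points. The stabiliser of a point $\xi\in Z\setminus\Lambda$ is finite, so it fixes a point of $\HH^{n+1}$ and the geodesic from there to $\xi$. It is thus a subgroup of $O(n)$ in suitable conformal coordinates centred at $\xi$, and we obtain a puncture. All the actions are free because $\Gamma$ acts freely on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.all}]
We take $\hat g=g$. By Proposition \ref{prop.GF}, $\Gamma$ is geometrically finite. Let $m_1$ bound the orders of its finite subgroups. By Lemma \ref{lemma.type}, we have to show that $(Z\setminus\Lambda)/\Gamma$ is finite, and we may assume that $Z$ has at least two points.\\

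Given $\xi\in Z\setminus\Lambda$, choose a geodesic $\sigma$ with $\sigma(-\infty)\in Z$ and $\sigma(+\infty)=\xi$. The group $\Gamma$ acts properly discontinuously on $\HH^{n+1}\cup(\Sph^n\setminus\Lambda)$. Hence $d(\sigma(t),\Gamma o)\to\infty$ as $t\to\infty$, and $N(\sigma(t))\leq m_1$ for large $t$. By Corollary \ref{cor.thin},
\begin{equation*}
t_0:=\sup\{t: d(\sigma(t),\cN)\leq4\}\in[-\infty,\infty).
\end{equation*}
Apply Lemma \ref{lemma.descent} at $\sigma(t)$ for some $t>t_0$. The ray it provides cannot point to $\xi$, as $h$ would then decrease linearly along it, contrary to Lemma \ref{lemma.height} iii). So it points to $\sigma(-\infty)$, and the same reasoning shows that $t_0>-\infty$. With $y_\xi=\sigma(t_0)$, all initial segments of the ray from $y_\xi$ to $\xi$ are therefore ascending.\\

Lemma \ref{lemma.ascent} ii) gives $N(y_\xi)\leq C_3m_1$. By Corollary \ref{cor.thin}, we get $d(y_\xi,\Gamma o)\leq R_1$ with $R_1$ independent of $\xi$. Thus every orbit in $Z\setminus\Lambda$ contains the endpoint of an ascending ray which starts in the closed ball of radius $R_1$ about $o$. By Lemma \ref{lemma.ascent} i), two such rays whose initial points are at distance at most $1$ stay a bounded distance apart, and so have the same endpoint. Since the ball is compact, there are only finitely many endpoints.
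\end{proof}

\section{Cusps, Punctures and Cone Points}\label{sect.CGB}

In this section $n\geq4$ is even. We start with a single point. For integrable $Q$-curvature, the following lemma is essentially contained in \cite{BN2}, which builds on \cite{F65,CQY1}. We include a short proof that needs only the negative part.

\begin{lemma}\label{lemma.point}
Let $g=e^{2w}\abs{dx}^2$ be a metric on $\{0<\abs{x}\leq1\}$ with $\R_g\geq0$ and $Q_g^-$ integrable. Then $F=2Q_ge^{nw}$ is integrable, and there is $\alpha\in\RR$ such that
\begin{equation}\label{eq.atom}
(-\Lap)^{n/2}w=F+2\gamma_n\alpha\,\delta_0
\end{equation}
as distributions on $B_1$. If $g$ is complete at the origin, then $\alpha\geq1$ and the first limit in Theorem \ref{thm.CGB} equals $\alpha-1$. If $g$ has finite volume, then the second limit equals $1-\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq.Cacc}, $\int_{B_r}\abs{\nabla w}^2dx\leq Cr^{n-2}$ for $r\leq\frac12$. For $\varphi\in C_c^\infty(B_1)$ and $\varphi_r=\varphi(\cdot/r)$, it follows that
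\begin{equation}\label{eq.bump}
\big\lvert\langle(-\Lap)^{n/2}w,\varphi_r\rangle\big\rvert\leq C_\varphi\,r^{1-n}\int_{B_r}\abs{\nabla w}\,dx\leq C_\varphi'.
\end{equation}
First take $\varphi$ radially non-increasing and equal to $1$ near the origin. Then $\int F(\varphi_{1/2}-\varphi_r)\,dx$ stays bounded as $r\to0$, so $F\in L^1$ by monotone convergence. The distribution $(-\Lap)^{n/2}w-F$ is supported at the origin. By \eqref{eq.bump} for general $\varphi$, it contains no derivatives of $\delta_0$. This proves \eqref{eq.atom}. Consequently,
\begin{equation}\label{eq.rep}
w(x)=\frac{1}{2\gamma_n}\int_{B_1}\log\frac{1}{\abs{x-y}}\,F(y)\,dy-\alpha\log\abs{x}+H(x)
\end{equation}
with $H$ smooth in $B_1$. Let a bar denote the mean over $\partial B_r$. We claim that, as $r\to0$,
\begin{equation}\label{eq.means}
r\,\bar w'(r)\to-\alpha,\qquad\overline{e^{p(w-\bar w)}}\to1\quad\text{for every }p>0.
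\end{equation}
The mean of $r/\abs{x-y}$ over $x\in\partial B_r$ is bounded uniformly in $r$ and $y$, and tends to zero as $r\to0$ for fixed $y\neq0$. The first limit thus follows from \eqref{eq.rep} by dominated convergence. For $\abs y\notin[r/2,2r]$, the oscillation of $\log\abs{x-y}$ on $\partial B_r$ is uniformly bounded, and it also tends to zero for fixed $y\neq0$. Let $m_r\to0$ be the integral of $\abs F/2\gamma_n$ over the remaining annulus. We obtain $w-\bar w\leq o(1)+v$ on $\partial B_r$, where
\begin{equation*}
v(x)=\frac1{2\gamma_n}\int_{r/2\leq\abs y\leq2r}\log\frac{3r}{\abs{x-y}}\,\abs{F(y)}\,dy.
\end{equation*}
If $m_r>0$, Jensen's inequality gives $\overline{e^{v/m_r}}\leq C$, and hence $\overline{e^{pv}}\leq C^{pm_r}\to1$. As $\overline{e^{p(w-\bar w)}}\geq1$, this proves \eqref{eq.means}.\\

Put $r=e^{-t}$ and $\kappa(t)=\bar w(r)-t$, so that $\kappa'\to\alpha-1$. Let $V(t)$ be the volume of $B_1\setminus B_r$ in the first case and of $B_r$ in the second. By \eqref{eq.means}, the isoperimetric ratio in question is
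\begin{equation*}
(1+o(1))\,\frac{\sigma_ne^{n\kappa}}{nV},\qquad\text{and}\qquad V'=\pm(1+o(1))\,\sigma_ne^{n\kappa}.
\end{equation*}
Note that finite volume forces $e^{n\kappa}\to0$, since $\kappa'$ is bounded. In the second case, L'H\^opital's rule therefore gives the limit $1-\alpha$. In the first case, completeness and \eqref{eq.means} give $\int^\infty e^\kappa dt=\infty$, so $\alpha\geq1$. If $V\to\infty$, L'H\^opital's rule gives the limit $\alpha-1$. Otherwise $\alpha=1$ and the limit is zero.
\end{proof}

The next proposition allows infinitely many punctures in its hypotheses, as this will be needed in Section \ref{sect.four}.

\begin{prop}\label{prop.balance}
Let $O$ be a conformally flat orbifold which is the union of a compact set and finitely many disjoint closed cusps, and whose local groups $G_p$ have bounded order. Let $g_0$ be a conformal orbifold metric which is Euclidean on the cusps. Let $S\subset O$ be a closed discrete set containing all orbifold points, and let $g$ be a conformal metric on $O\setminus S$. Assume that $Q_g^-$ is integrable, that $\R_g\geq0$ on the cusps and near $S$, and that $g$ is complete at all but finitely many points of $S$. Then $S$ is finite, $Q_g$ is integrable, and
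\begin{equation}\label{eq.balance}
\int_{O\setminus S}Q_g\,dV_g+\gamma_n\sum_{p\in S}\frac{\alpha_p}{\abs{G_p}}=\int_OQ_{g_0}\,dV_{g_0},
\end{equation}
where $\alpha_p$ is given by Lemma \ref{lemma.point} in a uniformising chart at $p$.
\end{prop}

\begin{proof}
Write $g=e^{2u}g_0$. Fix a smooth non-increasing function $\eta$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For large $R$, let $\eta_R=\eta(\dist(x,A)/R)$ on each cusp and $\eta_R=1$ elsewhere. The density-valued operator $\varphi\mapsto(-\Lap)^{n/2}\varphi\,dx$ is formally self-adjoint and independent of the conformal chart. Thus \eqref{eq.Qn} and \eqref{eq.atom} give
\begin{equation*}
\int\eta_RQ_g\,dV_g+\gamma_n\sum_{p\in S}\eta_R(p)\frac{\alpha_p}{\abs{G_p}}=\int_OQ_{g_0}\,dV_{g_0}+\frac12\int u\,(-\Lap)^{n/2}\eta_R\,dx.
\end{equation*}
In a cusp, the region $\{R/2\leq\dist(x,A)\leq4R\}/G$ has Euclidean volume at most $CR^{n-\dim A}$. The function $e^{su}$ is superharmonic there, also across $S$. By \eqref{eq.Cacc} and the Cauchy-Schwarz inequality, the contribution of this cusp to the last integral is bounded by
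\begin{equation*}
CR^{1-n}\int_{\{R\leq\dist(x,A)\leq2R\}/G}\abs{\nabla u}\,dx\leq CR^{-\dim A}\to0.
\end{equation*}
Since $Q_g^-$ is integrable and $\alpha_p\geq1$ for all but finitely many $p$, monotone convergence gives \eqref{eq.balance}, with both terms on the left finite. As the orders $\abs{G_p}$ are bounded, $S$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.CGB}]
Let $O$ be obtained from $M$ by filling in the punctures with points $p_1,\ldots,p_k$, and let $S=\{p_1,\ldots,p_k,q_1,\ldots,q_\ell\}$. After shrinking the cusps, Proposition \ref{prop.balance} applies. We choose $g_0$ to be Euclidean also near each $p_i$.\\

Remove from $O$ small balls about the $p_i$ and the regions $\{\dist(x,A)>R\}/G$ of the cusps. This leaves a compact manifold with boundary which is a deformation retract of $M$. By \cite{BGP95}, $Q_{g_0}/\gamma_n$ differs from the Chern-Gauss-Bonnet integrand by the divergence of a natural vector field, which vanishes where $g_0$ is flat. Since $g_0$ is flat near the boundary, the boundary term in Chern's formula is $1/\sigma_n$ times the integral of the Gauss-Kronecker curvature. It equals $-1/\abs{G_i}$ at the $i$-th puncture. It vanishes at a cusp, where $\dim A\geq1$ principal curvatures are zero. Hence
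\begin{equation*}
\frac1{\gamma_n}\int_OQ_{g_0}\,dV_{g_0}=\chi(M)+\sum_{i=1}^k\frac1{\abs{G_i}}.
\end{equation*}
By Lemma \ref{lemma.point}, we have $\nu_i=(\alpha_{p_i}-1)/\abs{G_i}$ and $\mu_j=-\alpha_{q_j}$. Substituting into \eqref{eq.balance} gives \eqref{eq.CGB}.
\end{proof}

\section{The Four-Dimensional Case}\label{sect.four}

Now let $n=4$ and $J=\R_g/6$. For any metric, conformally flat or not, the $Q$-curvature and its transformation law are
\begin{align}
2Q_g&=-\Lap J+2J^2-2\abs{P_g}^2,\label{eq.Q4}\\
2Q_{e^{2f}g}\,e^{4f}-2Q_g&=\Lap^2f+\Div\big(4P_g\nabla f-2J\nabla f\big).\label{eq.Paneitz}
\end{align}
Integrability of $Q_g$ does not imply that $P_g^-\in L^2$, as the cylinder shows. We therefore change the metric.

\begin{prop}\label{prop.green}
Let $(M^4,g)$ be any complete Riemannian manifold with $\R_g\geq0$ and $\int_MQ_g^-\,dV_g<\infty$. Then there is a conformal metric $\hat g$ with $\R_{\hat g}\geq0$ and $\int_M\abs{P_{\hat g}}_{\hat g}^2\,dV_{\hat g}<\infty$.
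\end{prop}

The conformal factor will be a potential for the conformal Laplacian. On closed manifolds, Hang and Yang \cite{HY15} expressed the total $Q$-curvature through the curvature of the metric defined by the Green's function. Li \cite{Li26} developed weighted versions of their identity on open manifolds with $Q_g\geq0$, and \eqref{eq.weighted} below is an identity of the same kind. We control its boundary terms by means of a singular absorption term.

\begin{proof}
We may assume that $M$ is non-compact. If $J\equiv0$, then $Q_g=-\abs{P_g}^2$ and we take $\hat g=g$. Otherwise, fix a smooth function $F\not\equiv0$ of compact support with $0\leq F\leq J$. All norms, derivatives and integrals below refer to $g$.\\

\emph{Step 1: a pointwise identity.} For a smooth function $f$, let $j$ be the trace and $E$ the trace-free part of $P_{e^{2f}g}$. Put $a=\abs{\nabla f}^2$ and $b=J+a$. By \eqref{eq.Schouten},
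\begin{equation}\label{eq.Lapf}
\Lap f=b-2a-j,\qquad P_g\nabla f=E\nabla f+\tfrac j4\nabla f+\tfrac12\nabla a-\tfrac a2\nabla f.
\end{equation}
The right hand side of \eqref{eq.Paneitz} thus equals $\Lap(b-j)+\Div(4E\nabla f+(j-2b)\nabla f)$. On the other hand, \eqref{eq.Q4} applied to $e^{2f}g$ gives
\begin{equation*}
2Q_{e^{2f}g}\,e^{4f}=-\Lap j+2\Div(j\nabla f)+\tfrac32j^2-2\abs E^2.
\end{equation*}
Subtracting, we obtain an identity whose divergence terms contain no $\nabla j$:
\begin{equation}\label{eq.identity}
2Q_g=\tfrac32j^2-2\abs E^2-\Div\big(\nabla b+4E\nabla f-(2b+j)\nabla f\big).
\end{equation}

\emph{Step 2: the approximating potentials.} Let $D$ be a smooth relatively compact domain containing the support of $F$. Choose a smooth function $\rho$ on $D$ which equals $\dist(\cdot,\partial D)$ near $\partial D$ and satisfies $\rho\geq\frac12\dist(\cdot,\partial D)$ and $\abs{\nabla\rho}\leq2$. Then $V=64\rho^{-2}$ satisfies $\abs{\nabla V}\leq\frac12V^{3/2}$. We solve
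\begin{equation}\label{eq.v}
-\Lap v+(J+V)v=F\qquad\text{on }D
\end{equation}
by taking the increasing limit, as $\delta\to0$, of the solutions on $\{\rho>\delta\}$ with zero boundary values. Since $F\leq J$, the maximum principle gives $0<v\leq1$. Near $\partial D$, we have $(-\Lap+V)\rho^8=8\rho^6(1-\rho\Lap\rho)>0$, so $\rho^8$ is a barrier. Using also the Harnack inequality and interior estimates on balls of radius $\rho/2$, we find for $f=\log v$ that
\begin{equation}\label{eq.boundary}
v\leq C\rho^8,\qquad\abs{\nabla^if}\leq C\rho^{-i}\quad(1\leq i\leq4).
\end{equation}
Here $C$ depends on $D$. These bounds serve only to justify integration by parts.\\

Multiply \eqref{eq.v} by $Vv^{1/4}$ and integrate. There is no boundary term, by \eqref{eq.boundary}. Since
\begin{equation*}
v^{1/4}\abs{\nabla v}\abs{\nabla V}\leq\tfrac14Vv^{-3/4}\abs{\nabla v}^2+\tfrac14V^2v^{5/4},
\end{equation*}
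and since $J\geq0$ and $v\leq1$, we obtain
\begin{equation}\label{eq.absorb}
\frac34\int_DV^2v^{5/4}\leq\int_DFV.
\end{equation}

\emph{Step 3: the weighted estimate.} For $T>0$, consider the weight
\begin{equation*}
\psi(f)=\big(1+e^{-(f+T)/4}\big)^{-5}\leq\min\{1,\,e^{5T/4}v^{5/4}\}.
\end{equation*}
We multiply \eqref{eq.identity} by $\psi$ and integrate over $\{\rho>\delta\}$. By \eqref{eq.boundary}, the boundary terms are $O(\delta^7)$. Letting $\delta\to0$ and using \eqref{eq.Lapf}, we get
\begin{equation}\label{eq.weighted}
2\int_DQ_g\psi=\int_D\Big(\tfrac32j^2\psi+jJ\psi'-2\abs E^2\psi+4E(\nabla f,\nabla f)\psi'-b^2\psi'-ab\,\psi''\Big).
\end{equation}
The function $\omega=\psi'/\psi=\frac54(1+e^{(f+T)/4})^{-1}$ satisfies $0<\omega\leq\frac54$ and $\psi''/\psi\geq\omega^2-\omega/4$. Because $J\geq0$, we have $b\geq a$, and therefore
\begin{equation*}
\frac{b^2\psi'+ab\,\psi''}{\psi}\geq\tfrac34\omega b^2+\omega^2ab\geq\tfrac85\omega^2a^2.
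\end{equation*}
As $E$ is trace-free, its eigenvalues have modulus at most $\frac{\sqrt3}2\abs E$. Hence
\begin{equation*}
4\omega\,E(\nabla f,\nabla f)\leq2\sqrt3\,\omega a\abs E\leq\tfrac{15}8\abs E^2+\tfrac85\omega^2a^2.
\end{equation*}
Finally, $j=F/v-V$ by \eqref{eq.v}, so that $j^2\leq F^2/v^2+V^2$ and $jJ\leq JF/v$. Inserting these inequalities and \eqref{eq.absorb} into \eqref{eq.weighted} yields
\begin{equation}\label{eq.final}
\frac18\int_D\abs E^2\psi\leq2\int_MQ_g^-+\int_D\Big(\frac{3F^2}{2v^2}+\frac{5JF}{4v}\Big)+2e^{5T/4}\int_DFV.
\end{equation}

\emph{Step 4: the limit.} Let $D$ run through an exhaustion of $M$. Since $g$ is complete, $\rho\to\infty$ locally uniformly, and so $V\to0$ in $C^1_{\mathrm{loc}}$. A subsequence of the functions $v$ converges in $C^2_{\mathrm{loc}}$ to a smooth solution $v_\infty\geq0$ of $-\Lap v_\infty+Jv_\infty=F$. By the strong maximum principle, $v_\infty>0$. For fixed $T$, the last term in \eqref{eq.final} tends to zero, and the preceding term has a finite limit which is independent of $T$. Applying Fatou's lemma and then letting $T\to\infty$, we see that the trace-free Schouten tensor of $\hat g=v_\infty^2g$ is square integrable. The trace $F/v_\infty$ is non-negative and has compact support. This proves the proposition, since the $L^2$-norm of a covariant two-tensor is conformally invariant in dimension four.
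\end{proof}

The metric $\hat g$ is in general incomplete and does not detect the set $Z\setminus\Lambda$. For this set we need a local form of the theorem of Ma and Qing \cite[Theorem 1.5]{MQ2}, in which the singular set is not assumed to be compact. Like them, we use test functions built from the conformal factor.

\begin{lemma}\label{lemma.discrete}
Under the assumptions of Theorem \ref{thm.four}, the set $Z\setminus\Lambda$ has no accumulation point in $\Sph^4\setminus\Lambda$.
\end{lemma}

\begin{proof}
Let $B$ be a coordinate ball whose closure lies in $\Sph^4\setminus\Lambda$, and write $g=e^{2u}\abs{dx}^2$ on $B\setminus Z$. Let $F=\Lap^2u$ on $B\setminus Z$. The projection of $B\setminus Z$ to $M$ has bounded multiplicity, so $F^-\in L^1(B)$. The assumption $\R_g\geq0$ means that $b:=-\Lap u\geq a:=\abs{\nabla u}^2$. Moreover, $u\in W^{1,2}_{\mathrm{loc}}(B)$ by \eqref{eq.Cacc}, and $u\to\infty$ at $Z$ by Lemma \ref{lemma.height} iii).\\

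Let $m(t)$ be $e^{t/2}$ times a smooth non-increasing function which is constant for $t\leq0$ and vanishes for $t\geq1$. We normalise it by $\int_\RR m=1$ and put $\psi(t)=\int_t^\infty m$. Note that $m'\leq m/2$. We evaluate $\psi$, $m$ and $m'$ at $u-T$. For $0\leq\eta\in C_c^\infty(B)$, the function $\eta^4\psi$ then has compact support in $B\setminus Z$, and
\begin{align*}
\int F\eta^4\psi&=\int\Lap u\,\Lap(\eta^4\psi)=\int\Big(\psi\,\Lap u\,\Lap\eta^4+2mb\langle\nabla u,\nabla\eta^4\rangle+\eta^4(m'ab-mb^2)\Big)\\
&\leq\int\psi\,\Lap u\,\Lap\eta^4+\int m\Big(8b^{3/2}\eta^3\abs{\nabla\eta}-\tfrac12b^2\eta^4\Big)\\
&\leq-\int\psi\,\langle\nabla u,\nabla\Lap\eta^4\rangle+\int m\Big(a\,\Lap\eta^4+C\abs{\nabla\eta}^4\Big).
\end{align*}
As $T\to\infty$, the function $\psi$ increases to $1$, and $m\to0$ boundedly. We conclude that $F\in L^1_{\mathrm{loc}}(B)$ and that the distribution $\lambda=\Lap^2u-F$ is non-negative on $\eta^4$. Any non-negative test function $\varphi$ is a limit of such fourth powers: take $\eta=(\varphi+\eps\eta_0^4)^{1/4}$, where $\eta_0\geq0$ is a test function equal to $1$ near the support of $\varphi$. Thus $\lambda$ is a non-negative Radon measure on $B$.\\

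It now suffices to show that $\lambda(\{\xi\})\geq8\pi^2$ for all $\xi\in Z\cap B$. If this fails, the total variation of $\Lap^2u$ on a small ball about $\xi$ is $8\pi^2\beta$ with $\beta<1$. On this ball, $u$ is a logarithmic potential plus a smooth function. By Jensen's inequality, there is a probability measure $\lambda_1$ such that
\begin{equation*}
e^{u(x)}\leq C\int\abs{x-y}^{-\beta}\,d\lambda_1(y)\qquad\text{near }\xi.
\end{equation*}
Since $3+\beta<4$, the function $e^{u(x)}\abs{x-\xi}^{-3}$ is integrable near $\xi$. In polar coordinates, this yields a radial segment of finite $g$-length from a point of $\Omega$ to $Z$, contradicting completeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.four}]
The metric $\hat g$ from Proposition \ref{prop.green} lifts to an admissible metric, so $\Gamma$ is geometrically finite by Proposition \ref{prop.GF}. By Theorem \ref{thm.Bow} and Lemma \ref{lemma.discrete}, we can apply Proposition \ref{prop.balance} to $g$ with
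\begin{equation*}
O=(\Sph^4\setminus\Lambda)/\Gamma,\qquad S=(Z\setminus\Lambda)/\Gamma.
\end{equation*}
Hence $S$ is finite, and Lemma \ref{lemma.type} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.four}]
In a conformal chart centred at $q_j$, write $g=W^2\abs{dx}^2$, where $W$ extends superharmonically across the origin. Let $W_1$ be the Newtonian potential of the measure $-\eta\Lap W$, where $0\leq\eta\leq1$ is a cut-off function with small support which equals $1$ near the origin. Let $W_2$ be a radial mollification of $W_1$ at a small scale. Then $W-W_1+W_2$ is smooth and superharmonic. It agrees with $W$ outside a small ball, and is therefore positive. Making this change at each $q_j$, we obtain a smooth complete metric on $M$ to which Theorem \ref{thm.four} applies. So $M$ has finite conformal type, and Theorem \ref{thm.CGB} applies to the original metric. The final inequality follows from $\nu_i\geq0$.
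\end{proof}

\section{Counterexamples}\label{sect.examples}

We prove the three assertions of Remark \ref{rem.sharp}.\\

i) Let $X^3$ be a complete hyperbolic manifold with infinitely generated fundamental group, and let $n\geq4$ be even. The product $X\times\Sph^{n-3}$ is locally isometric to $\abs{y}^{-2}(\abs{dx}^2+\abs{dy}^2)$, where $x\in\RR^2$ and $y\in\RR^{n-2}\setminus\{0\}$. Since $\log\abs y$ is annihilated by $\Lap^{(n-2)/2}$, the $Q$-curvature vanishes identically. The scalar curvature is $(n-3)(n-4)-6$, which is non-negative for $n\geq6$ and negative for $n=4$.\\

ii) Choose $x_i\in\RR^3$ with $\abs{x_i}=4^i$ for $i\geq1$. Put $r_i=\abs{x-x_i}$, $W_i=2^i/r_i$ and $W=1+\sum_iW_i$. Then $X=(\RR^3\setminus\{x_1,x_2,\ldots\},W^4\abs{dx}^2)$ is complete and scalar-flat, and it has infinitely many ends. The Euclidean norm of its Ricci tensor is at most $CW^{-1}\sum_iW_ir_i^{-2}$. Hence
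\begin{equation*}
\lVert\Rc\rVert_{L^2(X)}\leq C\sum_i\Big\lVert\frac{W_i}{r_i^2(1+W_i)^2}\Big\rVert_{L^2(\RR^3)}=C'\sum_i2^{-i/2}<\infty.
\end{equation*}
Thus $X\times\Sph^1$ is scalar-flat and its full curvature tensor is square integrable. By \eqref{eq.Q4}, its $Q$-curvature is integrable.\\

iii) For $n=2l+3\geq5$, we construct a complete conformally flat manifold with positive scalar curvature, bounded curvature, finite volume and infinitely many ends. View $\Sph^n$ as the unit sphere in $\CC\times\CC\times\CC^l$, with coordinates $(z_1,z_2,z')$, and put $d_j=(1-\abs{z_j}^2)^{1/2}$ for $j=1,2$. On $\{d_j>0\}$, the metric $d_j^{-2}g_{\Sph^n}$ is that of $\HH^2\times\Sph^{n-2}$, with $z_j$ as the Klein coordinate on $\HH^2$. Its scalar curvature is a positive constant. The conformal Laplacian of $\Sph^n$ therefore maps $d_j^{-s}$ to $c\,d_j^{-s-2}$ with $c>0$. Let $\eta\geq0$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and set
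\begin{equation*}
W=\eta(d_2/\delta)\,d_1^{-s}+\eta(d_1/\delta)\,d_2^{-s},\qquad X=\{d_1\geq\delta/2,\ d_2\geq\delta/2\}.
\end{equation*}
Since $d_1^2+d_2^2\geq1$, the cut-off produces errors of size $O(\delta^{-2})$ in regions where the main term is at least $c(2\delta)^{-s-2}$. For a fixed small $\delta$, the metric $W^{2/s}g_{\Sph^n}$ thus has positive scalar curvature on the compact manifold $X$. Near each of the two boundary components, it agrees with the metric of $D\times\Sph^{n-2}$, where $D$ is a hyperbolic disc of radius $r_0$ and $\cosh r_0=2/\delta$.\\

Choose distinct large primes $p_i$, $i\in\ZZ$, with $\sum1/p_i<\infty$, and let $\zeta_i$ be the root of unity with argument $2\pi/p_i$. The diagonal maps $(1,\zeta_i,\zeta_i)$ and $(\zeta_{i+1},1,\zeta_{i+1})$ generate a group of order $p_ip_{i+1}$. It acts isometrically on $X$, and freely because the two primes are distinct. Let $X_i$ be the quotient.\\

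Let $\Delta_i=\ZZ_{p_{i-1}}*\ZZ_{p_{i+1}}$ be the orientation-preserving $(p_{i-1},p_{i+1},\infty)$ triangle group. The orbifold $\HH^2/\Delta_i$ has one cusp and area less than $2\pi$. For large primes, the discs of radius $r_0$ about the elliptic fixed points in $\HH^2$ have disjoint closures. Let $H_i$ be the complement of these open discs. We let $\Delta_i\times\ZZ_{p_i}$ act on $H_i\times\Sph^{n-2}$, where $\Sph^{n-2}\subset\CC\times\CC^l$, as follows. The generating rotation of $\HH^2$ through $2\pi/p_{i\pm1}$ acts on the sphere by $(1,\zeta_{i\pm1})$. The generator of $\ZZ_{p_i}$ acts trivially on $H_i$ and by $(\zeta_i,\zeta_i)$ on the sphere. This action is free. Its quotient $Y_i$ has one end, two boundary components and volume at most $C/p_i$.\\

The group acting on the boundary component of $Y_i$ labelled by $p_{i+1}$ is the same as the one acting on the component $\{d_1=\delta/2\}$ of $X_i$. Likewise, the component labelled by $p_{i-1}$ matches the component $\{d_2=\delta/2\}$ of $X_{i-1}$. The chain $\ldots,Y_i,X_i,Y_{i+1},\ldots$ therefore glues to a smooth conformally flat manifold. It is locally isometric to $X$ or to $\HH^2\times\Sph^{n-2}$, so it has bounded curvature and positive scalar curvature. It is complete, because each $Y_i$ is complete and crossing any $X_i$ takes a fixed positive length. Its volume is at most $C\sum1/p_i$, and it has infinitely many ends.\\

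For $l=0$, the same construction works except for the sign of the scalar curvature. It gives a complete conformally flat three-manifold with bounded curvature, finite volume and infinitely many ends.

\end{document}
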